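\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,xspace,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\TSR}{\textsc{Token Sliding}\xspace}
\newcommand{\TJR}{\textsc{Token Jumping}\xspace}
\newcommand{\PSPACE}{\ensuremath{\mathsf{PSPACE}}\xspace}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}\xspace}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\sm}{\setminus}

\title{Sliding and jumping tokens in $H$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Independent set reconfiguration asks whether two independent sets of a graph are connected by a sequence of independent sets in which one token moves at each step. We classify this problem on $H$-free graphs under the token sliding rule, for every graph $H$: it is solvable in polynomial time if $H$ is an induced subgraph of a fork plus isolated vertices, and it is \PSPACE-complete otherwise. Under the token jumping rule, we give polynomial-time algorithms for fork-free graphs and for $P_5$-free graphs, which answers two questions of Bartier, Bousquet and M\"uhlenthaler. We prove \PSPACE-completeness for all connected graphs $H$ not covered by these algorithms, except for $P_6$ and the subdivided claw $S_{1,1,3}$, which remain open. One of our reductions shows that the reconfiguration of weighted matchings is \PSPACE-complete.
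\end{abstract}

\section{Introduction}

In a \emph{reconfiguration problem}, we are given two solutions of a combinatorial problem and must decide whether small changes can turn the first into the second without ever losing feasibility~\cite{IDH11}. Many such problems are \PSPACE-complete, so one looks for restrictions of the input that make them tractable. We consider independent sets, and we restrict the input by excluding a fixed graph $H$ as an induced subgraph.

The same restriction has a long history for the maximum independent set problem. Let $S_{a,b,c}$ be the \emph{subdivided claw} made of three paths with $a,b,c\ge1$ edges and a common end. The \emph{claw} is $S_{1,1,1}$ and the \emph{fork} is $S_{1,1,2}$. Alekseev~\cite{Ale82} proved that the problem is \NP-hard on $H$-free graphs unless each component of $H$ is a path or a subdivided claw. All remaining cases can be solved in quasi-polynomial time~\cite{GLM24}. Polynomial-time algorithms are known for some of them, including fork-free graphs~\cite{Ale04,LM08} and $P_5$-free graphs~\cite{LVV14}.

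To reconfigure an independent set, we place a token on each of its vertices and move the tokens one by one, keeping the occupied set independent. In \TJR a token may move to any vertex, and in \TSR it must move along an edge. Bartier, Bousquet and M\"uhlenthaler obtained the following results.

\begin{theorem}[\cite{BBM24}]\label{thm:bbm}
\begin{enumerate}[label=(\roman*),nosep]
\item If $H$ is connected and is neither a path nor a subdivided claw, then \TSR and \TJR are \PSPACE-complete on $H$-free graphs.
\item \TSR can be solved in polynomial time on fork-free graphs.
\end{enumerate}
\end{theorem}

They set the goal of a classification for all $H$, and they asked about \TJR on fork-free graphs and on $P_5$-free graphs. For \TSR we reach this goal. We write $+$ for the disjoint union and $sH$ for $s$ disjoint copies of $H$.

\begin{theorem}\label{thm:ts}
\TSR on $H$-free graphs can be solved in polynomial time if $H$ is an induced subgraph of $S_{1,1,2}+sP_1$ for some $s$. It is \PSPACE-complete for every other graph $H$.
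\end{theorem}

Most of our work concerns \TJR. We first show that the problem is hard for most of the graphs $H$ that escape Alekseev's theorem.

\begin{theorem}\label{thm:hard}
\TJR on $H$-free graphs is \PSPACE-complete unless $H$ is an induced subgraph of $P_6+sP_3$ or of $S_{1,1,3}+sP_3$ for some $s$.
\end{theorem}

We then answer both questions above. The third class in the next theorem shows that the term $sP_3$ in Theorem~\ref{thm:hard} cannot be dropped unless $\mathsf P=\PSPACE$.

\begin{theorem}\label{thm:alg}
\TJR can be solved in polynomial time on fork-free graphs, on $P_5$-free graphs, and on $sP_3$-free graphs for every fixed $s$.
\end{theorem}

\begin{corollary}
Let $H$ be a connected graph other than $P_6$ and $S_{1,1,3}$. Then \TJR on $H$-free graphs can be solved in polynomial time if $H$ is an induced subgraph of the fork or of $P_5$, and it is \PSPACE-complete otherwise.
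\end{corollary}

Thus, of the infinitely many connected cases of \TJR left open in~\cite{BBM24}, two remain. We do not settle these two, nor all the disconnected cases.

Theorem~\ref{thm:hard} relies on a result about matchings. In \textsc{Weighted Matching Reconfiguration}, we are given an edge-weighted graph, a threshold $t$ and two matchings. We ask whether one matching can be turned into the other by adding and deleting single edges, through matchings of weight at least $t$. Ito et al.~\cite{IDH11} solved the unweighted problem in polynomial time and asked whether the same is possible with weights.

\begin{theorem}\label{thm:matching}
\textsc{Weighted Matching Reconfiguration} is \PSPACE-complete, even if the graph is bipartite, every weight is $2$ or $3$, and both matchings are perfect and have weight $t+5$.
\end{theorem}

\paragraph{Overview of the proofs.}
Theorem~\ref{thm:hard} follows from two reductions. In the first, each Boolean variable is stored on a $4$-cycle, and a few tokens travel through a dense graph in which they read and change the variables. In the second, which proves Theorem~\ref{thm:matching}, the threshold allows just two exposed vertices to travel. The weights confine one of them to a variable gadget and the other to a clause gadget.

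Theorem~\ref{thm:ts} is a short consequence of Theorem~\ref{thm:bbm}, of the hardness of \TSR on split graphs~\cite{BKL21}, and of an extension of the deletion rule for irrelevant vertices from~\cite{BBM24}.

For fork-free and $P_5$-free graphs, we reduce \TJR to the task of reaching a heavier independent set, for suitable weights. In a fork-free graph, the components of the difference with the initial set are so restricted that it suffices to follow a bounded number of tokens or an augmenting path. In a $P_5$-free graph, we choose a transformation whose intermediate sets are as heavy as possible. We show that each of these sets is determined by four vertices, through one maximum weight independent set computation.

\paragraph{Related work.}
Both rules are tractable on $P_4$-free graphs~\cite{Bon16,KMM12} and on claw-free graphs~\cite{BKW14}. \TJR is also tractable on even-hole-free graphs~\cite{KMM12} and, by~\cite{BBM24}, for maximum independent sets of fork-free graphs. More recent algorithms handle \TSR on graphs with few $P_4$'s~\cite{BV26} and \TJR on graphs of bounded Dilworth number~\cite{Ism26}. Split graphs are $P_5$-free, so the case $H=P_5$ of \TSR is already covered by~\cite{BKL21}. We know of no earlier hardness result for \TJR on graphs that exclude a fixed path or subdivided claw.

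Several of our ideas have precedents. Growing both independent sets as far as possible before comparing them is the strategy used for cographs~\cite{Bon16} and for bounded modular-width~\cite{BHL20}. Letting tokens in a dense part of the graph control all other moves resembles the reduction in~\cite{BKL21}. Reconfiguring perfect matchings by flips along $4$-cycles is \PSPACE-complete~\cite{BBH19}, and our matching gadgets likewise force local flips. The algorithm for $sP_3$-free graphs is a direct application of a covering theorem from~\cite{LM12,Loz17,GLMN25}.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and tools. Section~\ref{sec:hard} proves Theorems~\ref{thm:hard} and~\ref{thm:matching}, and Section~\ref{sec:ts} proves Theorem~\ref{thm:ts}. The three algorithms of Theorem~\ref{thm:alg} are given in Sections~\ref{sec:cluster}, \ref{sec:fork} and~\ref{sec:p5}. Section~\ref{sec:conclusion} lists the remaining cases.

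\section{Preliminaries}\label{sec:prelim}

Let $G=(V,E)$ be a graph. For $S\subseteq V$, let $N(S)$ be the set of vertices with a neighbor in $S$, let $N[S]=S\cup N(S)$, and let $N_I(S)=N(S)\cap I$. We write $S+v$ and $S-v$ for adding and deleting a vertex. Two disjoint sets are \emph{complete} to each other if all edges between them are present, and \emph{anticomplete} if none is. We identify components with their vertex sets. All problems in this paper belong to \PSPACE by Savitch's theorem.

\paragraph{Walks.}
A \emph{$t$-walk} is a sequence of independent sets of size at least $t$, each obtained from the previous one by adding or deleting a vertex. Its last set is \emph{$t$-reachable} from its first. Two independent sets of size $k$ are connected by token jumps if and only if they are connected by a $(k-1)$-walk~\cite{KMM12}.

\paragraph{Reconfiguration of assignments.}
We reduce from the following problem. Given a CNF formula $\varphi$ and two satisfying assignments, can the first be turned into the second by flipping one variable at a time while keeping $\varphi$ satisfied? This is \PSPACE-complete even if each clause has two or three literals, on distinct variables, and each variable occurs in at least one and at most four clauses. Indeed, it expresses the reconfiguration of AND/OR constraint graphs of Hearn and Demaine~\cite{HD05}: use one variable per edge, one clause per OR vertex and two clauses per AND vertex.

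\paragraph{Improving an independent set.}
Let $V=\{v_1,\dots,v_n\}$, let $I$ be an independent set with $|I|>t\ge0$, and let $R\subseteq V$. Define
\[
w(v_i)=2^n\bigl((n+1)^2+(n+1)[v_i\in R]+[v_i\in I]\bigr)+2^{i-1},
\]
where a bracket is $1$ if its condition holds and $0$ otherwise. Distinct sets have distinct weights, and $w$ refines the lexicographic order on the triples $(|A|,|A\cap R|,|A\cap I|)$. In particular, a heavier set is never smaller. Moreover, $A$ is heavier than $I$ if and only if $(|A|,|A\cap R|)$ is lexicographically larger than $(|I|,|I\cap R|)$. To \emph{improve} $I$ is to find an independent set that is $t$-reachable from $I$ and heavier than $I$, or to report correctly that there is none.

\begin{lemma}\label{lem:climb}
Let $m>t$. If every independent set of $G$ of size at least $m$ can be improved in polynomial time, for every $R$, then $t$-reachability between such sets can be decided in polynomial time.
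\end{lemma}
\begin{proof}
Let $I$ and $J$ be the two sets. Improve $J$ repeatedly with $R=\emptyset$. This gives a set $J^*$ of maximum size among those $t$-reachable from $J$. Then improve $I$ repeatedly with $R=J^*$. This gives a set $I^*$ that maximizes $(|A|,|A\cap J^*|)$ among the sets $A$ that are $t$-reachable from $I$. Each phase has at most $(n+1)^2$ rounds, and $J$ is $t$-reachable from $I$ if and only if $I^*=J^*$.
\end{proof}

When improving $I$ we assume that $I$ is maximal, since otherwise we can add a vertex. For $W\subseteq V$, let $\opt(W)$ be the heaviest independent subset of $W$. It can be computed in polynomial time if $G$ is fork-free~\cite{LM08} or $P_5$-free~\cite{LVV14}.

The \emph{blocks} of an independent set $A$ are the components of the bipartite graph induced by $(A\sm I)\cup N_I(A\sm I)$. Every block $C$ contains an edge, and $I\triangle C$ is independent. We call $C\sm I$ the \emph{new side} of $C$, and we call $C$ \emph{improving} if $w(C\sm I)>w(C\cap I)$. A set heavier than $I$ has an improving block. A block that is not improving satisfies $|C\sm I|\le|C\cap I|$.

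\section{Hardness beyond Alekseev's theorem}\label{sec:hard}

\subsection{Long paths and pairs of components}

\begin{theorem}\label{thm:control}
\TJR is \PSPACE-complete on graphs that contain none of $P_7$, $S_{1,1,4}$, $2P_4$, $2S_{1,1,1}$ and $P_4+S_{1,1,1}$ as an induced subgraph, even for maximum independent sets.
\end{theorem}

Let $\varphi$ be a formula with $n$ variables as in Section~\ref{sec:prelim}. A \emph{rule} for a variable $x$ selects, in each clause containing $x$, a literal on another variable. There are at most $16$ rules for $x$. Flipping $x$ in a satisfying assignment keeps $\varphi$ satisfied if and only if all literals of some rule for $x$ are true.

We construct a graph $G$. For each variable $x$ it has a \emph{cell} $Q_x$, which is a $4$-cycle whose two independent \emph{sides} are $\{a_x^0,b_x^0\}$ and $\{a_x^1,b_x^1\}$. Distinct cells are anticomplete. The other vertices form the set $K$ of \emph{control vertices}, and $G[K]$ is the \emph{complement} of the following graph $\Gamma$.

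Each rule, say for $x$ and with literals $\ell_1,\dots,\ell_m$, contributes vertices $y_1,\dots,y_{5m+2},u_0,u_*,u_1$. The vertex $y_1$, also called $o$, is shared by all rules, and all other vertices are private. In $\Gamma$ we join $y_i$ to $y_j$ when $1\le|i-j|\le2$, we add the path $u_0u_*u_1$, and we join its three vertices to $y_{5m+1}$ and $y_{5m+2}$. The rule has \emph{gadgets} of two kinds, which carry all the edges between $K$ and the cells.
\begin{itemize}
\item For $1\le i\le m$, the set $\{y_{5i-2},y_{5i-1},y_{5i}\}$ is a \emph{reader}. If $\ell_i$ says that the variable $z$ has value $\varepsilon$, then each vertex of this reader is adjacent to $Q_z-b_z^\varepsilon$.
\item The set $\{u_0,u_*,u_1\}$ is a \emph{switch}. The vertex $u_*$ is complete to $Q_x$, and $u_\varepsilon$ is adjacent to $Q_x-b_x^\varepsilon$ for $\varepsilon\in\{0,1\}$.
\end{itemize}
A vertex of a gadget is \emph{attached} to the cell in which it has neighbors, and the other control vertices are \emph{unattached}. Vertices of distinct gadgets are adjacent in $G$.

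\begin{claim}\label{cl:facts}
The graph $G$ has the following properties.
\begin{enumerate}[label=(\alph*),nosep]
\item $G[K]$ is $2P_2$-free.
\item If $r$ is attached to $Q$, then $G-N[r]$ is the disjoint union of the other cells and a graph $G_r$. The graph $G_r$ consists of two unattached control vertices, some vertices of the gadget of $r$, and at most one vertex of $Q$. If $r$ is in a switch, then $G_r=P_2+2P_1$. If $r$ is in a reader, then $G_r=P_4+P_1$, where the $P_4$ lies in $K$ and meets that reader.
\item Two nonadjacent attached vertices have at most two common non-neighbors in $K$, and these are not two adjacent unattached vertices.
\item Every induced claw or $P_4$ contains an edge of $G[K]$ or two nonadjacent attached vertices.
\item There is no induced subgraph formed by a path $q'qrp$, with $q'$ and $q$ in a cell, and a disjoint $P_3$ in which $p$ has exactly one neighbor and $q',q,r$ have none.
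\end{enumerate}
\end{claim}
\begin{proof}
The graph $\Gamma$ is obtained by gluing chordal graphs along cliques, so it has no induced $4$-cycle. This gives (a).

Properties (b) and (c) are read off the construction. The non-neighbors in $K$ of a reader vertex $y_i$ induce the path $y_{i-1}y_{i+2}y_{i-2}y_{i+1}$. In the reader $\{y_3,y_4,y_5\}$, the pairs $y_3y_4$, $y_4y_5$ and $y_3y_5$ have the common non-neighbors $\{y_2,y_5\}$, $\{y_3,y_6\}$ and $\{y_4\}$ in $K$, and the other readers are alike. In a switch, the common non-neighbors of a nonadjacent pair are $y_{5m+1}$ and $y_{5m+2}$, which are nonadjacent.

A connected induced subgraph with no edge of $G[K]$ and no two nonadjacent attached vertices is a single vertex, or lies in a cell plus one attached vertex. The complement of this five-vertex graph is $P_3+P_2$ or $2P_2+P_1$, so the graph contains neither a claw nor a $P_4$. This gives (d).

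For (e), let $Q$ be the cell containing $q$ and $q'$. Every vertex in $Q$ or attached to $Q$ is adjacent to $q$ or $q'$. So $p$ and the vertices of the $P_3$ are neither in $Q$ nor attached to $Q$. It follows that $r$ is attached to $Q$, and by (b) the $P_3$ lies in another cell. But then $p$, which is adjacent to $r$, is attached to that cell and misses two of its vertices, which is impossible.
\end{proof}

\begin{claim}
The graph $G$ contains none of the five graphs of Theorem~\ref{thm:control} as an induced subgraph.
\end{claim}
\begin{proof}
Suppose that two induced subgraphs, each a claw or a $P_4$, are anticomplete. By (a) and (d), one of them contains nonadjacent attached vertices $r$ and $r'$. By (b) and (c), each component of $G-N[\{r,r'\}]$ is a cell or has at most two vertices. So no component contains the other subgraph, a contradiction.

Suppose that $v_1\cdots v_7$ is an induced path. By (a) and symmetry, $v_1$ or $v_2$ lies in a cell $Q$. By (b), $v_1$ is not attached, since it is anticomplete to an induced $P_5$. Hence $v_1\in Q$. By (e) we have $v_2\notin Q$, so $v_2$ is attached to $Q$. By (b), $v_2$ is in a reader and the path $v_4\cdots v_7$ meets that reader. This is impossible, because all vertices of the reader are adjacent to $v_1$.

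Finally, consider an induced $S_{1,1,4}$, and let $p$ and $p'$ be the last two vertices of its long path. They are anticomplete to its claw. By (b) neither is attached, and by (e) they do not both lie in a cell. So they are adjacent unattached control vertices. By (a) and (d), the claw contains two nonadjacent attached vertices, contrary to (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:control}]
An independent set meets $K$ in a clique of $\Gamma$, and its attached vertices lie in one gadget. If it has no attached vertex, it has at most two control vertices. If it contains some $u_*$, it has at most four control vertices and avoids the corresponding cell. Otherwise it has at most three control vertices and at most one vertex in the corresponding cell. Hence the maximum size is $2n+2$, and equality holds in these bounds for every maximum independent set. In particular, such a set has at least two control vertices, and it contains a side of each cell to which none of its vertices is attached.

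Let $o'$ be the vertex $y_2$ of a fixed rule. For an assignment $f$, let $I_f$ consist of $o$, $o'$ and side $f(x)$ of each cell $Q_x$. We show that satisfying assignments $f$ and $g$ are connected if and only if $I_f$ and $I_g$ are.

Suppose that all literals of a rule for $x$ are true under $f$. Move the token from $o'$ to the vertex $y_2$ of this rule. If the first literal says that $z$ has value $\varepsilon$, then the moves
\[
a_z^\varepsilon\to y_3,\quad y_1\to y_4,\quad y_2\to y_5,\quad y_3\to y_6,\quad y_4\to y_7,\quad y_5\to a_z^\varepsilon
\]
bring the control tokens to $y_6$ and $y_7$ and restore $Q_z$. Pass the other readers in the same way. Then flip $x$ by the following moves or their reverse:
\[
a_x^0\to u_0,\quad b_x^0\to u_*,\quad u_0\to u_1,\quad u_*\to b_x^1,\quad u_1\to a_x^1.
\]
Finally, go back through the readers. So every valid flip can be simulated.

Conversely, consider a sequence of jumps from $I_f$ to $I_g$. At each time, let the value of $x$ be the side of $Q_x$ that was occupied most recently. A token cannot jump directly between the two sides. It would have to be alone in $Q_x$, so some occupied attached vertex would be adjacent to the rest of $Q_x$. Thus the value of $x$ changes only when $Q_x$ is empty, that is, when the vertex $u_*$ of a rule for $x$ is occupied.

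Consider such a moment, and the period since $o$ was last occupied. Consecutive sets share a control vertex. So the control vertices used in this period are connected in $\Gamma$, and they all belong to this rule. In particular, no variable other than $x$ changes during the period. Each reader of the rule separates $o$ from $u_*$ in $\Gamma$, so it is occupied at some time in the period, and its literal is true at that time. Therefore all literals of the rule are true when $x$ changes, and $\varphi$ stays satisfied.
\end{proof}

\subsection{Weighted matchings}

\begin{proof}[Proof of Theorem~\ref{thm:matching}]
Given $\varphi$, we first build a bipartite graph $F_0$ with sides $A$ and $B$. For a variable $x$ with $d$ occurrences, take a cycle $Z_x$ with edges $e_0,\dots,e_{4d-1}$. Its even edges form the perfect matching \emph{true} and its odd edges form the perfect matching \emph{false}. For $0\le i<d$, the $i$-th occurrence of $x$ is represented by $e_{4i}$ if it is positive and by $e_{4i+1}$ if it is negative. These \emph{literal edges} are pairwise disjoint. The other edges of the cycles are \emph{variable edges}. For each clause $C$, add vertices $p_C\in B$ and $q_C\in A$. For each literal edge $ab$ of $C$, with $a\in A$, add the \emph{clause edges} $ap_C$ and $q_Cb$.

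A perfect matching of $F_0$ \emph{encodes} an assignment $f$ if it arises as follows. Take the matchings of the cycles given by $f$, and for each clause $C$ replace one of its literal edges $ab$ that is present by $ap_C$ and $q_Cb$. We then say that $C$ \emph{points} to $ab$. The assignments that can be encoded are exactly the satisfying ones. A perfect matching encodes an assignment as soon as, for each $C$, the vertices $p_C$ and $q_C$ are matched to the ends of one literal edge. The value of $x$ is determined by the variable edges of $Z_x$ that are used.

Obtain $F$ from $F_0$ by replacing each non-literal edge $ab$ by a path $a\,b_1a_1b_2a_2\,b$, with $a,a_1,a_2\in A$. For a variable edge, \emph{mark} $b_1$ and $b_2$ and call $a_1$ its \emph{gate}. For a clause edge, mark $a_1$ and $a_2$ and call $b_2$ its gate. Thus each gate has two neighbors, both marked. We identify the perfect matchings of $F$ with those of $F_0$. The partner of a gate determines whether its edge is used.

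Give marked vertices cost $2$ and all others cost $1$. The weight of an edge is the total cost of its ends, which is $2$ or $3$. Let $t$ be the total cost of all vertices minus $5$. A matching has weight at least $t$ if and only if it leaves at most two vertices exposed, or it leaves four vertices exposed of which at most one is marked. The two input matchings are any perfect matchings that encode the two given assignments.

\emph{From assignments to matchings.} Let $M$ be a perfect matching of $F$. Let $b_0a_0b_1a_1\cdots b_ka_k$ be an alternating cycle with $b_ia_i\in M$, in which $b_0$ and all the $a_i\in A$ are unmarked. We can flip this cycle. First delete $b_0a_0$. Then, for $i=1,\dots,k$, delete $b_ia_i$ and add $a_{i-1}b_i$. Finally add $a_kb_0$. At each time, at most four vertices are exposed and at most one of them is marked. The same holds with $A$ and $B$ exchanged.

The pointer of a clause can be moved to any other true literal by flipping a cycle formed by two literal edges and four clause edges. This cycle has no marked vertex in $B$. If no clause points to $Z_x$, then $Z_x$ is alternating and has no marked vertex in $A$, so it can be flipped. When two satisfying assignments differ only in $x$, every pointer can first be moved away from $Z_x$. Hence every valid sequence of assignments can be simulated.

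\emph{From matchings to assignments.} Take a valid sequence of matchings in which no step is immediately undone. Suppose that two vertices are exposed, that an edge is deleted, and that the next step adds the edge between those two vertices. Then we may exchange the two steps and pass through a perfect matching. So assume that this never happens.

Let $M$ and $M'$ be consecutive perfect matchings in the sequence. The first step after $M$ creates two exposed vertices, which we call \emph{holes}, one in $A$ and one in $B$. The last step before $M'$ matches the two holes. The steps in between come in pairs. Each pair moves a hole from $h$ to $h'$ by deleting an edge $h'z$ and adding $hz$, and we call $z$ the \emph{pivot}. Between these two steps, four vertices are exposed, including $h$ and $h'$. So $h$ and $h'$ are not both marked, and \emph{no gate is ever a pivot}. Consequently, a gate has different partners in $M$ and $M'$ only if it is a hole at some time.

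The hole in $A$ stays in one component of the graph obtained from $F$ by deleting the gates of the clause edges. Such a component meets at most one cycle $Z_x$. Likewise, the hole in $B$ stays in one component of the graph obtained by deleting the gates of the variable edges. Such a component meets the clause edges of at most one clause. So there are a variable $x$ and a clause $C$ such that $M$ and $M'$ agree on all variable edges outside $Z_x$, and on all clause edges not belonging to $C$.

Suppose that $M$ encodes $f$. In $M'$, each clause other than $C$ covers an even number of vertices of each cycle of $F_0$ of the form $Z_y$. These cycles are even, so $p_C$ and $q_C$ are matched into the same cycle. Since the variables of $C$ are distinct, they are matched to the ends of one literal edge. Thus $M'$ encodes a satisfying assignment, and it differs from $f$ at most in $x$. By induction, the two given assignments are connected.
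\end{proof}

\begin{corollary}\label{cor:E}
\TJR is \PSPACE-complete on $S_{1,2,2}$-free graphs.
\end{corollary}
\begin{proof}
Take an instance from Theorem~\ref{thm:matching}. Obtain $G$ from its line graph by replacing each vertex by as many pairwise nonadjacent copies as the weight of the corresponding edge. No two vertices of $S_{1,2,2}$ have the same neighborhood, so an induced $S_{1,2,2}$ would use at most one copy of each edge. This is impossible, since line graphs are claw-free.

For each of the two matchings, choose $t+1$ of the $t+5$ copies of its edges. A $t$-walk between these two sets projects to a sequence of matchings of weight at least $t$. Conversely, such a sequence lifts to a $t$-walk by adding and deleting copies one at a time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
If $H'$ is an induced subgraph of $H$, then hardness on $H'$-free graphs implies hardness on $H$-free graphs. So by Theorem~\ref{thm:bbm}(i) we may assume that every component of $H$ is a path or a subdivided claw. Every component with at least four vertices contains an induced $P_4$ or claw, and Theorem~\ref{thm:control} applies if there are two such components. Otherwise, unless $H$ is one of the exceptions, it has a component that is an induced subgraph of neither $P_6$ nor $S_{1,1,3}$. This component contains an induced $P_7$, $S_{1,1,4}$ or $S_{1,2,2}$, so Theorem~\ref{thm:control} or Corollary~\ref{cor:E} applies.
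\end{proof}

\section{Irrelevant vertices and the dichotomy for Token Sliding}\label{sec:ts}

The case $s=0$ of the next lemma is from~\cite{BBM24}.

\begin{lemma}\label{lem:three}
Let $G$ be $(S_{1,1,2}+sP_1)$-free and let $I$ be an independent set with $|I|\ge s+3$. A vertex $c$ with at least three neighbors in $I$ has at least three neighbors in every set reachable from $I$ by slides.
\end{lemma}
\begin{proof}
Otherwise, consider the first slide $x\to x'$ after which $c$ has only two occupied neighbors $y$ and $z$. Then $c$ is adjacent to $x$ and not to $x'$, so $\{c,y,z,x,x'\}$ induces a fork. The other $|I|-3\ge s$ tokens are anticomplete to this fork, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ts}]
Let $G$ be $(S_{1,1,2}+sP_1)$-free, and let $I$ and $J$ be the given sets. If $|I|<s+10$, we search through all independent sets of size $|I|$. Otherwise, by Lemma~\ref{lem:three}, no vertex with three or more neighbors in $I$ is ever occupied. We reject if $J$ contains such a vertex, and we delete all of them otherwise. In the remaining graph, the closed neighborhood of any five vertices contains at most ten vertices of $I$. An induced fork would thus be anticomplete to $s$ vertices of $I$. So the remaining graph is fork-free, and Theorem~\ref{thm:bbm}(ii) applies.

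For hardness, we may again assume that each component of $H$ is a path or a subdivided claw. \TSR is \PSPACE-complete on split graphs~\cite{BKL21}, which are $2P_2$-free, so we may also assume that $H$ is $2P_2$-free. Then at most one component of $H$ has an edge. This component has no induced $P_5$, so it is an induced subgraph of the fork.
\end{proof}

\section{Token Jumping in $sP_3$-free graphs}\label{sec:cluster}

The following result is due to Lozin and Mosca~\cite{LM12} for $s=2$ and to Lozin~\cite{Loz17} in general. A full proof is given in~\cite{GLMN25}.

\begin{theorem}
In an $n$-vertex $sP_3$-free graph, one can compute in time $n^{O(s)}$ a family of vertex sets such that each member induces a disjoint union of cliques and every independent set is contained in some member.
\end{theorem}

Let $|I|=|J|=k$, and keep only the members that contain an independent set of size $k$. In such a member, all independent sets of size $k$ are connected by jumps, and each independent set of size $k-1$ extends to one of size $k$. Join two members if their intersection contains an independent set of size $k-1$. This is easy to test, since the intersection is a disjoint union of cliques. The independent sets of size $k$ in two joined members are all connected. Conversely, if two sets differ by a jump, then members containing them are equal or joined. So $J$ is reachable from $I$ if and only if a member containing $I$ is connected to a member containing $J$. This proves Theorem~\ref{thm:alg} for $sP_3$-free graphs.

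\section{Token Jumping in fork-free graphs}\label{sec:fork}

Let $G$ be fork-free, let $I$ be a maximal independent set, and let $\sigma=|I|-t\ge1$. A vertex is \emph{light} if it has at most two neighbors in $I$. A \emph{complex} is a bipartite graph in which each vertex has at most one non-neighbor on the other side. An \emph{augmenting path} is a block $C$ that induces a path and satisfies $|C\sm I|>|C\cap I|$. We use two known results.

\begin{theorem}[\cite{Ale04}]\label{thm:complex}
Every connected bipartite fork-free graph is a path, a cycle or a complex.
\end{theorem}

\begin{theorem}[\cite{GHL06}]\label{thm:aug}
In $S_{1,2,3}$-free graphs, and hence in fork-free graphs, one can find an augmenting path in polynomial time if there is one.
\end{theorem}

For an independent set $S\subseteq V\sm I$, let $I_S=S\cup(I\sm N(S))$. An \emph{exchange sequence} is a sequence of such sets that starts with $\emptyset$, in which any two consecutive sets are, in some order, $S$ and $S+v$ with
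\begin{equation}\label{eq:ex}
|N_I(S+v)|-|S|\le\sigma.
\end{equation}
The inequality says that $I_{S+v}-v$, which is contained in both $I_S$ and $I_{S+v}$, has size at least $t$. So if an exchange sequence ends with $S$, then $I_S$ is $t$-reachable from $I$. Conversely, removing $I$ from the sets of a $t$-walk that starts at $I$, and omitting repetitions, gives an exchange sequence.

\begin{lemma}\label{lem:restrict}
Consider an exchange sequence in which every block $C$ of every set but the last satisfies $|C\sm I|\le|C\cap I|$. Let $S$ and $S+v$ be consecutive, and let $T\ni v$ be a union of new sides of blocks of $S+v$. Then the pair $T-v$, $T$ satisfies~\eqref{eq:ex}.
\end{lemma}
\begin{proof}
The other blocks of $S+v$ are also blocks of $S$, and one of these two sets is not the last. So each of those blocks contributes a nonnegative amount to the left side of~\eqref{eq:ex}.
\end{proof}

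\subsection{Gaining one token}

\begin{lemma}\label{lem:grow}
If $\sigma=1$, then in polynomial time we can find a $t$-reachable set larger than $I$ or decide that there is none.
\end{lemma}
\begin{proof}
We first look for an augmenting path. If there is one, then adding the vertices of its new side in order gives an exchange sequence, and we are done. Otherwise, we explore by breadth-first search all exchange sequences whose sets have at most seven vertices, looking for a set $S$ with $|I_S|>|I|$. We show that the search succeeds whenever a larger set is $t$-reachable.

In that case, some sequence of jumps leads from $I$ to a set $A$ that is not maximal, say with $A+f$ independent. Take a shortest such sequence. A jump between nonadjacent vertices starts from a set that is not maximal, so all these jumps are slides. By Lemma~\ref{lem:three}, the vertex $f$ and all vertices occupied along the way are light. We obtain an exchange sequence of light vertices that ends with $(A+f)\sm I$. Stop it at the first set that has a block $C$ with $|C\sm I|>|C\cap I|$.

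The block $C$ is neither a path nor a cycle, so it is a complex. A complex with a light new side has at most three vertices in $I$. If it has exactly three, then each vertex of its new side misses a different one, so its new side has at most three vertices. Hence $|C\cap I|\le2$. If some vertex of $C\sm I$ has only one neighbor in $I$, then adding it first, followed by $|C\cap I|$ further vertices of $C\sm I$, gives an exchange sequence that the search finds. So we may assume that $C\cap I=\{x,y\}$, and that $C\sm I$ contains three vertices $a,b,c$ adjacent to both $x$ and $y$.

Let $S$ be any set of the sequence. We claim that $S\cap N(\{x,y\})$ is a union of new sides of blocks of $S$. Otherwise, up to symmetry, there are $p,q\in S$ such that $N_I(p)=\{y,z\}$, and $q$ is adjacent to $z$ but to neither $x$ nor $y$. If $p$ misses two of $a,b,c$, then these two form a fork with $y,p,z$. So we may assume that $p$ is adjacent to $a$ and $b$. The vertex $q$ is not adjacent to $a$, since otherwise $\{a,x,y,q,z\}$ induces a fork. Similarly, it is not adjacent to $b$. But now $\{p,a,b,z,q\}$ induces a fork. This proves the claim.

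By Lemma~\ref{lem:restrict}, the sets $S\cap N(\{x,y\})$ form an exchange sequence after omitting repetitions, and it ends with $C\sm I$. Before the last set, every block is a path, a cycle, or a complex whose new side has at most three vertices. So each of $x$ and $y$ has at most three neighbors in $S$. Hence all sets of the new sequence have at most seven vertices, and the search finds it.
\end{proof}

\subsection{Improving with a spare token}

\begin{lemma}\label{lem:spare}
If $\sigma\ge2$, then $I$ can be improved in polynomial time.
\end{lemma}
\begin{proof}
First compute the heaviest independent set of light vertices. If it is heavier than $I$, then it has an improving block $C$. Add the vertices of $C\sm I$ one at a time, so that each vertex after the first shares a neighbor in $I$ with an earlier one. The left side of~\eqref{eq:ex} is then always at most $2$, so $I\triangle C$ is $t$-reachable. We may therefore assume that every improving block contains a vertex that is not light. Call a set \emph{big} if it contains such a vertex.

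Say that two nonadjacent vertices $c,c'\notin I$ are \emph{linked} if $|N_I(\{c,c'\})|\le\sigma+1$. A vertex $c\notin I$ is \emph{accessible} if a chain of linked vertices joins it to a vertex with at most $\sigma$ neighbors in $I$. Such a chain $c_0,c_1,\dots$ gives the exchange sequence $\emptyset,\{c_0\},\{c_0,c_1\},\{c_1\},\dots$. So for linked accessible vertices $c$ and $c'$, the set $B=I_{\{c,c'\}}$ is $t$-reachable, and so is its superset $\opt(V\sm N(B))$. The algorithm tests whether one of these supersets is heavier than $I$.

Suppose that a heavier set is $t$-reachable. Take a corresponding exchange sequence $S_0,\dots,S_\ell$, stopped at the first set that has an improving block $C$. By Theorem~\ref{thm:complex}, every big block is a complex with at least three vertices in $I$. Hence, in a big block,
\begin{itemize}[nosep]
\item[$(*)$] any two distinct vertices of the new side have a common neighbor in $I$, and together they are adjacent to all vertices of $I$ in the block.
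\end{itemize}

We follow $C$ backwards. Let $T_\ell=C\sm I$, and suppose that $T_i$ is the new side of a big block of $S_i$. If $S_{i-1}=S_i-v$, let $T_{i-1}=T_i-v$. By $(*)$, this set is empty or is the new side of a block of $S_{i-1}$. If $S_{i-1}=S_i+v$, let $T_{i-1}$ be the new side of the block of $S_{i-1}$ that contains $T_i$. By $(*)$, it equals $T_i$ or $T_i+v$. We stop at the first set $T_r$ that is not big. By Lemma~\ref{lem:restrict}, any two consecutive distinct sets among $T_r,\dots,T_\ell$ satisfy~\eqref{eq:ex}.

We show by induction on $i>r$ that $|N_I(T_i)|\le\sigma+1$ and that every vertex of $T_i$ is accessible. Only the steps $T_i=T+v$ with $T=T_{i-1}$ need an argument, and the first step has this form. The vertices of $T$ are accessible, either by induction or because they are light and $\sigma\ge2$.
\begin{itemize}
\item If $T=\emptyset$, then $|N_I(v)|\le\sigma$ by~\eqref{eq:ex}.
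\item If $|T|=1$, then $|N_I(T_i)|\le\sigma+1$ by~\eqref{eq:ex}.
\item If $|T|\ge2$ and $T$ is big, then $N_I(T_i)=N_I(T)$ by $(*)$, and the bound follows by induction.
\item If $|T|\ge2$ and $T$ is not big, then a light vertex of $T$ misses at most one vertex of $N_I(T_i)$. So $|N_I(T_i)|\le3\le\sigma+1$.
\end{itemize}
In the last three cases, $v$ is linked to the vertices of $T$. So $v$ is accessible in every case.

The block $C$ is improving and big, so it has two distinct vertices $c,c'\notin I$. They are linked and accessible, and $N_I(\{c,c'\})=C\cap I$ by $(*)$. Thus $I\triangle C$ contains $I_{\{c,c'\}}$, and the algorithm finds a set heavier than $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg} for fork-free graphs]
Let $|I|=|J|=k$ and $t=k-1$. For each of $I$ and $J$, look for a larger $t$-reachable set, by adding a vertex or by Lemma~\ref{lem:grow}. If exactly one search succeeds, the answer is no. If neither succeeds, then every set reachable from $I$ by jumps is maximal. So every jump is a slide, and Theorem~\ref{thm:bbm}(ii) decides the instance. If both succeed, apply Lemmas~\ref{lem:spare} and~\ref{lem:climb}, with $m=t+2$, to the two larger sets.
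\end{proof}

\section{Token Jumping in $P_5$-free graphs}\label{sec:p5}

Let $G$ be $P_5$-free and let $I$ be a maximal independent set with $|I|>t$. By Lemma~\ref{lem:climb}, it suffices to improve $I$ in polynomial time. Apart from the computation of $\opt$, we use only the following standard consequences of $P_5$-freeness.

\begin{lemma}\label{lem:mixed}
If $X$ and $Y$ are anticomplete connected sets and a vertex $z\notin X\cup Y$ has a neighbor in each, then $z$ is complete to $X$ or to $Y$. Moreover, every block is $2P_2$-free.
\end{lemma}
\begin{proof}
Otherwise, each of $X$ and $Y$ has an edge with exactly one end adjacent to $z$, and these two edges form an induced $P_5$ with $z$. Now suppose that a block contains two anticomplete edges. Take a maximal subset of the block in which they lie in different components. Some vertex of the block is outside this subset and has neighbors in both components. It is complete to one of them, which creates a triangle in a bipartite graph.
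\end{proof}

In particular, the neighborhoods in $I$ of the vertices on the new side of a block $C$ are nested. So $C\cap I=N_I(p)$ for some vertex $p$.

Two independent sets are \emph{compatible} if their union is independent. A \emph{route} is a sequence $I=B_0,B_1,\dots,B_L$ of independent sets of size at least $t$, in which consecutive sets are compatible and $B_L$ is heavier than $I$. A route exists if and only if a set heavier than $I$ is $t$-reachable. Note that $B_1\subseteq I$, since $I$ is maximal.

The sets $B_1,\dots,B_{L-1}$ are the \emph{inner terms}. List all independent sets by increasing weight, and record how often each occurs as an inner term. A route is \emph{optimal} if this vector is lexicographically minimal. Deleting inner terms makes a route better, and so does replacing an inner term by any number of heavier ones.

\subsection{Following a single block}

\begin{lemma}\label{lem:single}
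If there is a route, then there is an optimal route with the following properties.
\begin{enumerate}[label=(\roman*),nosep]
\item For each inner term $B_j$, there are $p,q\in V$ with $B_j\cap I=I\sm N(\{p,q\})$.
\item For each $b$, the vertices of $(B_0\cup\dots\cup B_b)\sm I$ lie in one component of $G[B_0\cup\dots\cup B_b]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take an optimal route, and put $A_{2i}=B_i$ and $A_{2i+1}=B_i\cup B_{i+1}$. Each block of $A_{2i}$ lies in one block of $A_{2i\pm1}$. By Lemma~\ref{lem:mixed}, each block of $A_{2i\pm1}$ contains at most one block of $A_{2i}$.

Let $c$ be the least index such that $A_c$ has an improving block $C_c$. Then $c\ge3$. For $m=c-1,\dots,0$, let $C_m$ be the block of $A_m$ that contains $C_{m+1}$ or is contained in it. If $C_{m+1}=\emptyset$ or there is no such block, let $C_m=\emptyset$. Put $C_{c+1}=C_c$. For $1\le i\le h=\lfloor c/2\rfloor$ we have $C_{2i}\subseteq C_{2i\pm1}$, and we define
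\[
B_i'=(C_{2i}\sm I)\cup\bigl(I\sm(C_{2i-1}\cup C_{2i+1})\bigr).
\]
The set $B_i'$ is contained in both $I\triangle C_{2i-1}$ and $I\triangle C_{2i+1}$. Also $B_1'\subseteq I$. So consecutive sets of the sequence $I,B_1',\dots,B_h',I\triangle C_c$ are compatible, and the last set is heavier than $I$.

We claim that $w(B_i')\ge w(B_i)$. First note that $B_i\cap I$ avoids $C_{2i\pm1}$, because every vertex of $I$ in these blocks has a neighbor in an independent superset of $B_i$.
\begin{itemize}
\item Suppose that $2i<c$. Every block $C\ne C_{2i}$ of $B_i$ is not improving and is disjoint from $C_{2i\pm1}$. In $B_i$, replace $C\sm I$ by $C\cap I$ for all these blocks. The weight does not decrease, and the result is a subset of $B_i'$.
\item Suppose that $2i=c$. For every block $C\neq C_{c-1}$ of $A_{c-1}$, replace $B_i\cap C$ by $C\cap I$. These blocks are not improving and $B_i\cap C\subseteq C\sm I$, so the weight does not decrease. Again the result is a subset of $B_i'$.
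\end{itemize}
Moreover $h<L$. This is clear if $c$ is odd. If $c$ is even, it holds because $w(B_h)\le w(A_{c-1})\le w(I)$.

The new sequence is therefore a route that is at least as good as the old one, so it is optimal. For (i), write $C_{2i-1}\cap I=N_I(p)$ and $C_{2i+1}\cap I=N_I(q)$, using a vertex of $I$ when the set is empty. For (ii), note that the nonempty sets among $C_2,C_4,\dots,C_{2h},C_c$ form a final segment. Any two consecutive ones lie in a common block, so their union is connected by Lemma~\ref{lem:mixed}. Each of them is contained in the union of $I$ and the corresponding term of the new route, and it contains all vertices of that term outside $I$.
\end{proof}

\subsection{The shape of an optimal route}

Fix a route $B_0,\dots,B_L$ as in Lemma~\ref{lem:single}. A \emph{window} is a triple $(a,b,U)$ with $0\le a<b\le L$ and $B_a\cup\dots\cup B_b\subseteq U\subseteq V$. A component $X$ of $G[U]$ is \emph{active} if it contains a vertex of $(B_a\cup\dots\cup B_b)\sm I$, and $B_i\cap X\ne\opt(X)$ for some $i$ with $a<i<b$.

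\begin{lemma}\label{lem:window}
Every window has at most one active component.
\end{lemma}
\begin{proof}
Choose a counterexample with $b-a$ maximum and, subject to this, with $U$ maximal. If we enlarge $U$ or the interval, each active component is contained in an active component of the new window. Indeed, replacing $B_i\cap X$ by $\opt(X)$ still gives a heavier independent set. So by maximality, each vertex $z\notin U$ has a neighbor in every active component. By Lemma~\ref{lem:mixed}, $z$ is complete to all active components except at most one.

Lemma~\ref{lem:single}(ii) implies that $a>0$. By the choice of the interval, $B_{a-1}$ contains a vertex outside $U$. This vertex has no neighbor in $B_a$, so $B_a$ meets at most one active component. In the same way, if $b<L$, then $B_b$ meets at most one active component.

Suppose that some active component $X$ is disjoint from $B_a$, and that either $b=L$ or $X$ is disjoint from $B_b$. Replace $B_i\cap X$ by $\opt(X)$ for all $a<i<b$, and also for $i=b$ if $b=L$. Since $X$ is anticomplete to $U\sm X$, consecutive terms remain compatible. No term becomes lighter and some inner term becomes heavier, contrary to optimality.

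It follows that $b<L$ and that there are exactly two active components, one disjoint from $B_a$ and the other disjoint from $B_b$. Let $Z$ be any other component of $G[U]$. As $Z$ is not active, there are two cases. In the first, $B_a\cap Z$ and $B_b\cap Z$ are subsets of $I$. In the second, $B_i\cap Z=\opt(Z)$ for all $a<i<b$. Then $B_a\cap Z$ and $B_b\cap Z$ are compatible with $\opt(Z)$, which is a maximal independent subset of $Z$, so they are contained in it. Hence $B_a$ and $B_b$ are compatible. The existence of an active component implies $b\ge a+2$, so deleting $B_{a+1},\dots,B_{b-1}$ gives a better route, a contradiction.
\end{proof}

\begin{lemma}\label{lem:shape}
For every inner term $B_j$, there is an edge $uv$ such that, with $P=B_j\cap I$,
\[
B_j=P\cup\opt\bigl(V\sm N[P\cup\{u,v\}]\bigr).
\]
\end{lemma}
\begin{proof}
The term $B_j$ cannot be deleted, so there is an edge $uv$ with $u\in B_{j-1}$ and $v\in B_{j+1}$. By compatibility, $B_j$ avoids $N[\{u,v\}]$. So $B_j\sm I$ is contained in $W=V\sm N[P\cup\{u,v\}]$.

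Suppose that $B_j\sm I\neq\opt(W)$. Then the graph induced by the symmetric difference of these two sets has a component $D$ such that $B_j\triangle D$ is independent and heavier than $B_j$. The set $D$ is anticomplete to $\{u,v\}$ and to $B_j\sm D$. If $D$ is a single vertex $x$, then we replace the term $B_j$ by the three heavier terms $B_j+u$, $B_j+x$ and $B_j+v$. This gives a better route, which is impossible. So $D$ contains a vertex $y\in B_j\sm I$.

Let $U\supseteq B_j\cup D\cup\{u,v\}$ be maximal such that $u$ and $y$ lie in different components of $G[U]$. Call these components $X$ and $Y$. By Lemma~\ref{lem:mixed}, every vertex outside $U$ is complete to $X$ or to $Y$. A vertex of $B_{j-1}$ is adjacent to neither $u$ nor $y$, so $B_{j-1}\subseteq U$. Using $v$ in place of $u$ gives $B_{j+1}\subseteq U$. Thus $(j-1,j+1,U)$ is a window.

The component $X$ is active, since one of $u$ and $v$ is outside $I$ and $(B_j\cap X)+u$ is independent. The component $Y$ is active, since it contains $y$ and $(B_j\cap Y)\triangle D$ is heavier than $B_j\cap Y$. This contradicts Lemma~\ref{lem:window}.
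\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:alg} for $P_5$-free graphs]
We improve $I$ as follows. For all $p,q\in V$ and all edges $uv$, let $P=I\sm N(\{p,q\})$ and compute the independent set $P\cup\opt(V\sm N[P\cup\{u,v\}])$. Form a graph whose nodes are $I$ and those of these $O(n^4)$ sets that have size at least $t$. Two nodes are adjacent if they are compatible. For each node $B$ in the component of $I$, test whether $\opt(V\sm N(B))$ is heavier than $I$.

Every set tested is $t$-reachable from $I$. Conversely, suppose that a heavier set is $t$-reachable. By Lemmas~\ref{lem:single} and~\ref{lem:shape}, there is a route whose inner terms are all nodes. Since $B_L\subseteq V\sm N(B_{L-1})$, the test succeeds for $B=B_{L-1}$. So $I$ can be improved in polynomial time, and Lemma~\ref{lem:climb}, with $m=t+1=|I|$, completes the proof.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

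The complexity of \TSR on $H$-free graphs is now known for every $H$. For \TJR the classification is incomplete. Among connected graphs, the open cases are $P_6$ and $S_{1,1,3}$. In both, a vertex can have neighbors and non-neighbors in many pairwise anticomplete connected sets at once, so the proof of Lemma~\ref{lem:window} does not apply. An algorithm for $S_{1,1,3}$-free graphs would cover both fork-free and $P_5$-free graphs. To our knowledge, even the maximum independent set problem is not known to be solvable in polynomial time on this class.

In each open disconnected case, $H$ has exactly one component with more than three vertices, and that component is an induced subgraph of $P_6$ or of $S_{1,1,3}$. It would be interesting to know whether adding copies of $P_3$ to $H$ can ever turn a tractable case of \TJR into a hard one.

\end{document}
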